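\documentclass{ws-procs975x65}

\begin{document}

\title{A FINITE INTERACTING FIELD THEORY WITH MOMENTA ON AN ANTI-DE-SITTER SPACE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An interacting scalar quantum field in $3+1$ dimensions is constructed, beyond perturbation theory, for energy and momentum lying on an anti-de-Sitter space. We first remove the two obstacles met in Bander's treatment of this kinematics: the doubling of solutions in discrete time and the absence of a space-time action. The timelike points of position space form a sequence of proper time hyperboloids, on which a Lorentz invariant action is defined for any polynomial potential. Its field equation in the future cone is solved exactly as an operator equation. The solution is ultraviolet finite and Lorentz covariant, keeps the canonical commutation relations, and is a limit of unitary finite volume evolutions. As the curvature vanishes, the classical solutions converge to those of the nonlinear Klein-Gordon equation. The theory is not invariant under shifts of the discrete time, and we show that a Lorentz invariant theory with that symmetry cannot scatter.
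\end{abstract}
\bodymatter

\section{Introduction}\label{intro}
A curved momentum space brings a length into physics without singling out a Lorentz frame. Snyder\cite{snyder} hoped that this length would cure the divergences of field theory. Bander\cite{bander} examined the case of an anti-de-Sitter (AdS) space, where time becomes discrete, and was stopped by two problems at the level of free fields. Half of the solutions of the wave equation alternate in sign from one time to the next and have no continuum limit. In addition, the matrix elements of the wave operator between position states diverge, so that no space-time action was obtained.

The closest earlier work is that of Kadyshevsky and collaborators.\cite{dkmm,vkmm,kf,kmrs} They introduced a wave operator linear in the fifth momentum component, and a position space, labeled by representations of the isometry group, in which wave equations become difference equations. We use both ideas. In Ref.~[\refcite{kmrs}] the position space action is set up in Euclidean signature, because of the difficulties of the AdS case. Interactions on Snyder space have been treated by Feynman diagrams, either at one loop\cite{mmty} or with finiteness argued from a compact momentum space.\cite{ivetic} On the quantum space-time of Doplicher, Fredenhagen and Roberts there are theories that are finite order by order, but they break Lorentz invariance.\cite{bdfp,dmp} We know of no earlier construction, beyond perturbation theory, of an interacting quantum field on a Lorentzian momentum space of constant curvature in four dimensions.

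Such a construction is the main result of this article. Sections~\ref{doubling} and \ref{freeaction} settle the two free field problems, and the remaining sections establish the following.
\begin{itemlist}
\item Every polynomial potential gives a finite, Lorentz invariant space-time action, with the interaction located on the future timelike points.
\item The quantum field equation on these points has an exact solution for any strength of the coupling. All correlation functions are finite, even at coincident points, and no counterterms are needed.
\item The solution is Lorentz covariant and obeys the canonical commutation relations. In finite volume its evolution is unitary, and the infinite volume limit exists.
\item For vanishing curvature the classical solutions converge to those of the nonlinear Klein-Gordon equation, with no alternating component.
\item Invariance under shifts of the discrete time has to be given up, since together with Lorentz invariance it forbids scattering.
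\end{itemlist}

Several tools are borrowed. These are evolution on hyperboloids,\cite{dirac} with free data on the light cone,\cite{czachor} the Yang-Feldman equation,\cite{yf} and discrete time operator equations that preserve commutators.\cite{bender} Two calculations are placed in the Appendices. What is left open is stated in Sect.~\ref{open}.

\section{Geometry and Notation}\label{geometry}
Momentum space is the surface $p_\tau^2+p_0^2-{\vec p}^{\,2}=M^2$, parametrized by
\begin{equation}
p_\tau+ip_0=MRe^{i\omega}\, ,\qquad R=\sqrt{1+q^2}\, ,\qquad {\vec q}={\vec p}/M\, .
\end{equation}
Its invariant volume is $d\Omega=M\,d\omega\,d^3p/(2\pi)^4$. In the expansion $\phi=\sum_n\phi_n({\vec p})e^{in\omega}$ the integer $n$ labels the time $n/M$. A field is real if $\phi(p_\tau,-p)=\overline{\phi(p_\tau,p)}$, where $p=(p_0,{\vec p})$. Lorentz transformations are proper and orthochronous, and leave $p_\tau$ fixed. For a mass $0\le\mu<M$ we put
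\begin{equation}
c=\sqrt{M^2-\mu^2}\, ,\qquad E=\sqrt{{\vec p}^{\,2}+\mu^2}\, .
\end{equation}

The future unit vectors $u$ form the hyperbolic space $H^3$, with volume $du$ and Laplacian $\Delta$. For two of them at distance $r$ we write
\begin{equation}
y=\frac{1+u\cdot u'}{2}=\cosh^2\frac{r}{2}\, .
\end{equation}

\section{Discrete Time without Doubling}\label{doubling}
Since $p^2-\mu^2=(c-p_\tau)(c+p_\tau)$, the mass shell has two parts. The alternating solutions belong to $p_\tau=-c$. Following Refs.~[\refcite{vkmm}] and [\refcite{kmrs}] we keep one factor,
\begin{equation}\label{W}
W=2M(c-p_\tau)\, .
\end{equation}
For $p_\tau>0$ this tends to $p^2-\mu^2$ as $M\rightarrow\infty$. The equation $W\phi=0$ is the three term recursion
\begin{equation}
MR\,(\phi_{n+1}+\phi_{n-1})=2c\,\phi_n\, .
\end{equation}
Its only solutions are combinations of $e^{\pm in\omega_0}$, with $\omega_0=\arctan(E/c)$. As $M\omega_0=E+O(M^{-2})$, both have the usual continuum limit.

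This choice is forced. Let $F$ be a continuous Lorentz invariant function on AdS space that gives a recursion with at most $2d+1$ terms, centered at $n$. This means that $F$ is a trigonometric polynomial in $\omega$ of degree at most $d$. Each surface $p_\tau={\rm const}>M$ is a single Lorentz orbit, so for $p_\tau>M$ the function depends only on $p_\tau$. For fixed ${\vec p}\ne0$ it is therefore even in $\omega$ near $\omega=0$, hence everywhere, and it is a polynomial in $p_\tau=MR\cos\omega$. The polynomials for two values of $\vec p$ agree on an interval above $M$, so they coincide.

Thus $F$ is a polynomial in $p_\tau$ of degree at most $d$. {\em Up to a factor, $W$ is the only such three term operator that vanishes on the shell $p_\tau=c$.\/} An invariant operator built from $p_\mu$ alone is even in $p_\tau$ and always doubles the solutions.

\section{Space-time Action for Free Fields}\label{freeaction}
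The overlap functions of Ref.~[\refcite{bander}] are the regular eigenfunctions of
\begin{equation}\label{casimir}
\frac{1}{q^2}\frac{\partial}{\partial q}q^2(1+q^2)\frac{\partial}{\partial q}-\frac{{\vec L}^2}{q^2}-\frac{1}{1+q^2}\frac{\partial^2}{\partial\omega^2}\, ,
\end{equation}
which plays the role of $M^2x^2$. For the eigenvalue $\nu^2-9/4$ they are $e^{in\omega}Y_{lm}({\hat q})Z_{\nu nl}(q)$, with
\begin{equation}\label{Z}
Z_{\nu nl}=q^lR^n\,{}_2F_1(a,b;l+\textstyle\frac32;-q^2)\, ,\qquad a,b=\frac12(l+\frac32+n\pm\nu)\, .
\end{equation}
This is entire and even in $\nu$. By Euler's transformation it is also even in $n$. If $\phi_{nlm}(q)$ is the coefficient of $e^{in\omega}Y_{lm}$ in $\phi$, the position space field is
\begin{equation}\label{jacobi}
{\hat\phi}_{nlm}(\nu)=\int_0^\infty q^2dq\,Z_{\nu nl}(q)\,\phi_{nlm}(q)\, .
\end{equation}

The Plancherel theorem for Jacobi functions\cite{koornwinder} states that this map is unitary from $L^2(q^2dq)$ onto $L^2(d\varrho_{nl})$, where the measure has two parts. The spacelike part is $d\lambda/(2\pi|C(i\lambda)|^2)$ on $\nu=i\lambda$, $\lambda>0$, with
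\[
C(\nu)=\frac{\Gamma(l+\frac32)\,\Gamma(\nu)}{\Gamma(\frac12(l+\frac32+n+\nu))\,\Gamma(\frac12(l+\frac32-n+\nu))}\, .
\]
The timelike part consists of atoms, of weight $\|Z_{\nu nl}\|^{-2}$, at
\begin{equation}\label{atoms}
\nu=|n|-l-\textstyle\frac32-2h>0\, ,\qquad h=0,1,2,\ldots\, .
\end{equation}

We now apply Gauss's relation $(a-b)F(a,b)=aF(a+1,b)-bF(a,b+1)$ to Eq.~(\ref{Z}). Together with the symmetry in $n$ it gives, for either sign $\epsilon=\pm1$,
\[
RZ_{\nu nl}=\frac{1}{2\nu}\sum_{\eta=\pm1}\eta\,(l+{\textstyle\frac32}+\epsilon n+\eta\nu)\,Z_{\nu+\eta,\,n+\epsilon,\,l}\, .
\]
For smooth $\phi$ of compact support, ${\hat\phi}$ is entire in $\nu$. Since $(p_\tau\phi)_n=\frac12MR(\phi_{n+1}+\phi_{n-1})$, the transform of $p_\tau\phi$ is
\begin{equation}\label{stencil}
(P{\hat\phi})_{nlm}(\nu)=\frac{M}{4\nu}\sum_{\epsilon,\eta=\pm1}\eta\,(l+{\textstyle\frac32}+\epsilon n+\eta\nu)\,{\hat\phi}_{n+\epsilon,\,lm}(\nu+\eta)\, .
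\end{equation}
The pole at $\nu=0$ cancels because $\hat\phi$ is even. The free action is therefore
\begin{equation}\label{S0}
S_0=\frac12\int{\bar\phi}\,W\phi\,d\Omega=\frac{M^5}{(2\pi)^3}\sum_{nlm}\int\overline{{\hat\phi}_{nlm}}\,\big[(c-P){\hat\phi}\big]_{nlm}\,d\varrho_{nl}\, .
\end{equation}
It converges absolutely by the Schwarz inequality. Multiplication by $p_\tau$ is essentially self-adjoint on smooth functions of compact support, so $P$ is essentially self-adjoint on their transforms. Bander's own wave operator is $c^2-P^2$.

The divergence found in Ref.~[\refcite{bander}] is now explained. In the spacelike region Eq.~(\ref{stencil}) shifts $\lambda$ by $\pm i$. Such a shift is not given by a distribution on the real line, although it acts perfectly well on the fields.

\section{Timelike Overlap Functions}\label{overlap}
For interactions we need a covariant description of the atoms in Eq.~(\ref{atoms}). Define
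\begin{equation}\label{ek}
e_k(u)=\left(\frac{M}{p_\tau+iu\cdot p}\right)^k\, ,\qquad k=2,3,\ldots\, ,\qquad u\in H^3\, .
\end{equation}
For $M\rightarrow\infty$ with $k/M\rightarrow s$ and $p_\tau>0$, this tends to $e^{-ip\cdot x}$ with $x=su$. Thus $k/M$ is a proper time. In the rest frame of $u$ we have ${\bar e}_k=R^{-k}e^{ik\omega}$, which is the eigenfunction of Eq.~(\ref{casimir}) with $n=k$, $l=0$ and $\nu=k-\frac32$. By invariance, ${\bar e}_k(u)$ has this value of $\nu$ for every $u$.

For $u=(\cosh r,{\hat u}\sinh r)$ put $t=\tanh(r/2)$, $v={\hat u}\cdot{\vec q}/R$ and $z=ite^{-i\omega}$. Then
\[
p_\tau+iu\cdot p=MR\,e^{i\omega}\cosh^2(r/2)\,(1-2vz+z^2)\, ,
\]
and the generating function of the Gegenbauer polynomials gives
\begin{equation}\label{gegen}
e_k(u)=\big[R\cosh^2(r/2)\big]^{-k}\sum_{h\ge0}C^{(k)}_h(v)\,(it)^he^{-i(k+h)\omega}\, .
\end{equation}
Since $|1-2vz+z^2|\ge(1-t)^2$, the function $e_k(u)$ and its derivatives in $u$ are $O(R^{-k})$, locally uniformly in $u$. They are therefore square integrable.

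The $h$th term of ${\bar e}_k(u)$ has $n=k+h$. It contains each of the angular momenta $l=h,h-2,\ldots$, because its leading power $v^h$ does. Comparison with Eq.~(\ref{atoms}) shows that the ${\bar e}_k(u)$ span exactly the future timelike states, those with $n>0$.

To find their inner products, take $u'$ at rest and integrate Eq.~(\ref{gegen}) against ${\bar e}_j(u')$. The result vanishes for $j<k$, and by exchanging the two points also for $j>k$. For $j=k$ only $h=0$ contributes, so that
\begin{equation}\label{gram}
\int e_k(u)\,{\bar e}_j(u')\,d\Omega=\delta_{jk}\,\kappa_k\,y^{-k}\, ,\qquad \kappa_k=\frac{M^4\,\Gamma(k-\frac32)}{8\pi^{3/2}\,\Gamma(k)}\, .
\end{equation}
For $k\ge3$ one has $\int y^{-k}du'=8\pi^{3/2}\Gamma(k-2)/\Gamma(k-\frac12)$. Hence, with
\begin{equation}\label{wk}
w_k=\frac{(k-1)(k-\frac32)(k-2)}{M^4}\, ,\qquad (B_kf)(u)=w_k\kappa_k\int y^{-k}f(u')\,du'\, ,
\end{equation}
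the operator $B_k$ is an average with a symmetric probability kernel, a transform of Berezin's type.\cite{berezin} The weight $w_k\,du$ is the analog of $d^4x=s^3ds\,du$.

Finally, the Laplacian acts on a function of $\chi=u\cdot p$ as $(\chi^2-p^2)\partial_\chi^2+3\chi\partial_\chi$. Using $p^2=M^2-p_\tau^2$ we obtain
\begin{equation}\label{recur}
\Delta e_{k-1}=(k-1)\left[(k-3)\,e_{k-1}-(2k-3)\frac{p_\tau}{M}\,e_k+k\,e_{k+1}\right]\, .
\end{equation}

\section{Field Theory}\label{field}
The value of a real field at the future timelike point $(k,u)$ is
\begin{equation}
\Phi_k(u)=\int e_k(u)\,\phi\,d\Omega\, .
\end{equation}
For a real polynomial $V$ with $V(0)=V'(0)=0$ we take the Lorentz invariant action
\begin{equation}\label{action}
S=S_0-\sum_{k\ge3}w_k\int V(\Phi_k(u))\,du\, .
\end{equation}

The interaction is finite for every square integrable $\phi$. Indeed, by Eq.~(\ref{gram}) the function $\sum_kw_k\int f_k(u){\bar e}_k(u)\,du$ has squared norm $\sum_kw_k\langle f_k,B_kf_k\rangle\le\sum_kw_k\|f_k\|^2$. Taking the adjoint of this map, and using the Schwarz inequality, we find
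\[
\sum_{k\ge3}w_k\int\Phi_k^2\,du\le\|\phi\|^2\, ,\qquad \Phi_k(u)^2\le\kappa_2\|\phi\|^2\, .
\]
These bounds control every monomial of $V$.

For $k\ge3$ the function ${\bar e}_k(u)$ is a real field in the domain of $p_\tau$. We vary $S$ in this direction and use Eqs.~(\ref{gram}) and (\ref{recur}). The result is the field equation
\begin{equation}\label{eom}
(L\Phi)_k+B_kV'(\Phi_k)=0\, ,\qquad k\ge3\, ,
\end{equation}
where
\begin{equation}\label{L}
(L\Phi)_k=\frac{M^2}{k-\frac32}\left[k\,\Phi_{k+1}+\left(k-3-\frac{\Delta}{k-1}\right)\Phi_{k-1}\right]-2Mc\,\Phi_k\, .
\end{equation}
Variations orthogonal to all these directions do not involve $V$.

Equation~(\ref{eom}) is a closed system on the future cone. It gives $\Phi_{k+1}$ explicitly in terms of $\Phi_k$ and $\Phi_{k-1}$, so a solution is determined by $\Phi_2$ and $\Phi_3$. We take these to be the values of a free field.

\section{The Free Quantum Field}\label{freequantum}
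The measure $2\pi\delta(W)\,d\Omega$ equals $d^3p/[(2\pi)^32E]$ on each sheet of the shell. The solutions of $W\phi=0$ are therefore quantized on the usual Fock space, with the usual representation $\Pi(\Lambda)$ of the Lorentz group. The free field at $(k,u)$ is
\begin{equation}\label{freefield}
\varphi_k(u)=\int\frac{d^3p}{(2\pi)^32E}\Big[\,a({\vec p})\,e_k(u)\big|_{p_\tau=c,\;p_0=E}+{\rm h.c.}\Big]\, .
\end{equation}
By Eq.~(\ref{recur}) it satisfies $L\varphi=0$. Writing $e_k$ as a Laplace transform relates it to the Minkowski free field $\varphi(x)$,
\begin{equation}\label{laplace}
\varphi_k(u)=\frac{M^k}{\Gamma(k)}\int_0^\infty ds\,s^{k-1}e^{-cs}\,\varphi(su)\, .
\end{equation}

Smearing along a timelike line suffices to turn a field into an operator.\cite{borchers} Here this can be seen directly, since in the rest frame of $u$
\begin{equation}\label{fluct}
\langle0|\varphi_k(u)^2|0\rangle=\int\frac{d^3p}{(2\pi)^32E}\,R^{-2k}\le\frac{M^2}{8\pi^2(k-1)}\, .
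\end{equation}
Let $N$ be the number operator and ${\cal D}$ the common domain of all its powers. The standard bounds on creation and annihilation operators give
\begin{equation}\label{Nest}
\big\|(N+1)^m\varphi_{k_1}(u_1)\cdots\varphi_{k_h}(u_h)\psi\big\|\le C_{mh}\big\|(N+1)^{m+h/2}\psi\big\|\, ,
\end{equation}
with a constant that does not depend on the points. On $\cal D$ the fields are smooth in $u$.

The commutator $G_{jk}(u,u')=i[\varphi_j(u),\varphi_k(u')]$ is a real function of $y$. For $j=k$ it is both symmetric and antisymmetric in $u$ and $u'$, so it vanishes. For $j=k+1$ it is computed in Appendix~A. The results are
\begin{equation}\label{G}
G_{kk}=0\, ,\qquad G_{k+1,k}=\frac{k-\frac32}{kM^2}\,\kappa_k\,y^{-k}\, .
\end{equation}

The other $G_{jk}$ follow from $LG=0$ in the first argument. On functions of $y$ the Laplacian is $y(y-1)\partial_y^2+\frac32(2y-1)\partial_y$, which maps $y^{-h}$ to a combination of $y^{-h}$ and $y^{-h-1}$. Hence, for $j>k$, the function $G_{jk}$ is $y^{-k}$ times a polynomial in $1/y$. The same is true of $\Delta G_{jk}$. Since $y^{-k}\sim e^{-kr}$, while the volume grows like $e^{2r}$, we have
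\begin{equation}\label{L1}
\int|G_{jk}(u,u')|\,du'<\infty\, ,\qquad j>k\ge3\, ,
\end{equation}
and likewise for the derivatives of $G_{jk}$ in $u$. The interaction in Eq.~(\ref{action}) starts at $k=3$, exactly where this integral begins to converge.

\section{The Interacting Quantum Field}\label{interacting}
We define the interacting field recursively by
\begin{equation}\label{YF}
\Phi_j(u)=\varphi_j(u)-\sum_{k=3}^{j-1}w_k\int G_{jk}(u,u')\,V'(\Phi_k(u'))\,du'\, .
\end{equation}
The main result is that, for every $V$ and every $0\le\mu<M$, this field has the following properties.
\begin{enumerate}
\item[(i)] The $\Phi_j(u)$ are Hermitian operators mapping $\cal D$ into itself. All their vacuum expectation values are finite and continuous, including at coincident points. Each $\Phi_j$ is a polynomial in the coefficients of $V$.
\item[(ii)] They solve Eq.~(\ref{eom}) on $\cal D$, with $\Phi_2=\varphi_2$ and $\Phi_3=\varphi_3$.
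\item[(iii)] They are covariant, $\Pi(\Lambda)\Phi_j(u)\Pi(\Lambda)^\dag=\Phi_j(\Lambda u)$, and the vacuum is invariant.
\item[(iv)] Let $0\le g\le1$ be a continuous function of compact support, and define $\Phi^g$ by inserting $g(u')$ in Eq.~(\ref{YF}). Then $\Phi^g_j={\cal U}_j^\dag\varphi_j{\cal U}_j$, where ${\cal U}_j=U_{j-1}\cdots U_3$ is a product of the unitary operators
\begin{equation}\label{kick}
U_k=e^{-iH_k}\, ,\qquad H_k=w_k\int g(u)\,V(\varphi_k(u))\,du\, .
\end{equation}
As $g\rightarrow1$ pointwise, every product of the $\Phi^g$ converges on $\cal D$ to the corresponding product of the $\Phi$.
\item[(v)] The canonical commutation relations hold at all times:
\begin{equation}\label{ccr}
[\Phi_k(u),\Phi_k(u')]=0\, ,\qquad i[\Phi_{k+1}(u),\Phi_k(u')]=G_{k+1,k}(u,u')\, .
\end{equation}
\end{enumerate}

To prove (i), iterate Eq.~(\ref{YF}). This writes $\Phi_j(u)$ as a sum over trees rooted at $(j,u)$. Each line carries a kernel $G$, and each vertex other than the root is integrated over $H^3$. The integrand also contains an ordered product of free fields located at the vertices. The proper time decreases strictly along each branch and is at least $3$, so {\em there are only finitely many trees\/}.

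Integrate from the outermost vertices inward. By Eq.~(\ref{L1}) the product of kernels is absolutely integrable, with a bound independent of $u$. By Eq.~(\ref{Nest}) the product of fields maps $\cal D$ into itself, uniformly in the vertices. The integrals therefore converge in each of the norms $\|(N+1)^m\psi\|$, and depend continuously on $u$. The same applies to products of several $\Phi$'s. Hermiticity follows by induction, as $G$ and $V$ are real. This proves (i). Property (iii) follows by induction from the invariance of $G$ and $du$.

For (ii), let $G^{\rm ret}_{jk}$ equal $G_{jk}$ for $j>k$ and zero otherwise. Apply $L$ in the first argument. For $j<k$ the result is trivially zero. For $j>k$ it is zero because $LG=0$ and $G_{kk}=0$. For $j=k$ only the first term of Eq.~(\ref{L}) contributes, and Eq.~(\ref{G}) gives
\[
(LG^{\rm ret})_{jk}=\delta_{jk}\,\kappa_k\,y^{-k}\, .
\]
The derivatives of $G$ are integrable, so we may apply $L$ under the integral in Eq.~(\ref{YF}). This yields Eq.~(\ref{eom}).

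For (iv), note that the $\varphi_k(u)$ with a fixed $k$ commute. Appendix~B shows that, as a consequence, $U_k$ is unitary, maps $\cal D$ onto itself, and satisfies
\begin{equation}\label{conj}
U_k^\dag\varphi_j(u)U_k=\varphi_j(u)-w_k\int g(u')\,G_{jk}(u,u')\,V'(\varphi_k(u'))\,du'\, .
\end{equation}
Conjugate this with ${\cal U}_k$ and sum over $3\le k<j$. The sum telescopes and shows that ${\cal U}_j^\dag\varphi_j{\cal U}_j$ obeys the recursion that defines $\Phi_j^g$. Convergence as $g\rightarrow1$ follows from dominated convergence in each tree.

Since $U_k$ commutes with $\varphi_k$, both $\Phi^g_k$ and $\Phi_{k+1}^g$ are obtained from the free fields by conjugation with ${\cal U}_{k+1}$. They therefore obey Eq.~(\ref{ccr}), and the limit $g\rightarrow1$ proves (v).

The field is not a free one in disguise, since its commutators are not all numbers. For $V=\gamma\Phi^4/4!$ we find
\[
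i[\Phi_4(u),\Phi_2(u')]=G_{42}(u,u')-\frac{\gamma w_3}{2}\int G_{43}(u,u'')\,\varphi_3(u'')^2\,G_{32}(u'',u')\,du''\, .
\]
Its matrix element between the vacuum and the two particle part of $\varphi_3(u)^2|0\rangle$ is
\[
-\gamma w_3\int G_{43}(u,u'')\,G_{32}(u'',u')\,\langle0|\varphi_3(u)\varphi_3(u'')|0\rangle^2\,du''\, .
\]
This is nonzero for $\gamma\ne0$, because both kernels are positive and the two point function is real and does not vanish at $u''=u$.

\section{Continuum Limit}\label{continuum}
We now show that the classical theory reduces to the usual one. Let $\varphi(x)$ be a real solution of the Klein-Gordon equation with Schwartz Cauchy data. Define $\varphi_k$ by Eq.~(\ref{laplace}) and $\Phi_k$ by Eq.~(\ref{YF}).

Let $Y$ be the space of bounded uniformly continuous functions on $H^3$, with the supremum norm. Write $\varphi(s)$ for the function $u\mapsto\varphi(su)$. The functions $\varphi$, $\partial_0\varphi$ and $K_i\varphi$ are bounded, where $K_i=x^0\partial_i+x^i\partial_0$. The $K_i$ control the gradient on $H^3$, and $s\partial_s=(s^2\partial_0+x^iK_i)/x^0$. Hence $s\mapsto\varphi(s)$ is a bounded continuous map from $(0,\infty)$ to $Y$.

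The Minkowski commutator function is $D(x)={\rm sgn}(x^0)\,d(x^2)$, where
\begin{equation}\label{PJ}
d(z)=\frac{1}{2\pi}\left[\delta(z)-\theta(z)\frac{\mu J_1(\mu\sqrt z)}{2\sqrt z}\right]\, .
\end{equation}
Put $[T(s,s')f](u)=\int D(su-s'u')f(u')\,du'$ and $\ell=|\ln(s/s')|$. The $\delta$ function contributes $\frac12(s'^{-2}-s^{-2})$ times the mean of $f$ over the sphere of radius $\ell$. The other term has a kernel bounded by $\mu^2/8\pi$ on a ball of volume at most $\frac\pi2e^{2\ell}$. Thus $T$ is strongly continuous on $Y$, and
\begin{equation}\label{Tbound}
\|T(s,s')\|\le\beta(s,s')=\frac12\left(\frac1{s^2}+\frac1{s'^2}\right)+\frac{\mu^2}{16}\left(\frac{s^2}{s'^2}+\frac{s'^2}{s^2}\right)\, .
\end{equation}

The solution of $(\partial_\mu\partial^\mu+\mu^2)\Psi+V'(\Psi)=0$ in the future cone, with the data of $\varphi$ on the light cone, is defined by
\begin{equation}\label{volterra}
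\Psi(s)=\varphi(s)-\int_0^sds'\,s'^3\,T(s,s')\,V'(\Psi(s'))\, .
\end{equation}
By Eq.~(\ref{Tbound}) and the contraction principle, there is a bounded continuous solution on $(0,s_*]$ for small $s_*$. Let $s_*$ be any value for which such a solution exists. {\em Then, for every $s_0>0$,}
\begin{equation}\label{limit}
\lim_{M\rightarrow\infty}\;\max_{s_0\le j/M\le s_*}\big\|\Phi_j-\Psi(j/M)\big\|=0\, .
\end{equation}

To see this, let $\sigma_k$ be independent random variables with densities $c^ks^{k-1}e^{-cs}/\Gamma(k)$. Their moments are $\langle\sigma_k^h\rangle=\Gamma(k+h)/[c^h\Gamma(k)]$. Equation~(\ref{laplace}) gives
\[
\varphi_j=(M/c)^j\langle\varphi(\sigma_j)\rangle\, ,\qquad {\cal K}_{jk}\equiv Mw_kG_{jk}=Mw_k\,(M/c)^{j+k}\langle T(\sigma_j,\sigma_k)\rangle\, .
\]
For $3\le k<j\le Ms_*$ the powers of $M/c$ tend to $1$ uniformly. Moreover,
\[
Mw_k\langle\beta(\sigma_j,\sigma_k)\rangle\le Mw_k\langle\sigma_k^{-2}\rangle\left(1+\frac{\mu^2}{8}\langle\sigma_j^2\rangle\right)\le\frac kM\left(1+\frac{\mu^2j(j+1)}{8c^2}\right)\, .
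\]
Hence $\|{\cal K}_{jk}\|\le C$, with $C$ independent of $j$, $k$ and large $M$.

Suppose that $j/M\rightarrow s$ and $k/M\rightarrow s'$, with $0<s'<s$. Then $\sigma_j\rightarrow s$ and $\sigma_k\rightarrow s'$ in probability, while $\langle\beta^2\rangle$ stays bounded. It follows that $\varphi_j\rightarrow\varphi(s)$ in $Y$, and that ${\cal K}_{jk}\rightarrow s'^3T(s,s')$ strongly. Consider the residuals
\[
\delta_j=\Big\|\Psi(j/M)-\varphi_j+\frac1M\sum_{k=3}^{j-1}{\cal K}_{jk}V'(\Psi(k/M))\Big\|\, .
\]
They are bounded by a constant $C_1$. By Eq.~(\ref{volterra}) and dominated convergence, they tend to zero along any sequence with $j/M\rightarrow s>0$. They therefore tend to zero uniformly for $s_0\le j/M\le s_*$, and $M^{-1}\sum_j\delta_j\rightarrow0$.

Let $A=\sup\|\Psi\|+C_1+1$, and let $C_2$ be the Lipschitz constant of $V'$ on $[-A,A]$. As long as $\|\Phi_k\|\le A$ for all $k<j$, the errors $\epsilon_j=\|\Phi_j-\Psi(j/M)\|$ obey $\epsilon_j\le\delta_j+CC_2M^{-1}\sum_{k<j}\epsilon_k$. Gronwall's inequality gives
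\[
\epsilon_j\le\delta_j+CC_2\,e^{CC_2s_*}\,\frac1M\sum_k\delta_k\, .
\]
For large $M$ the last term is below $1$, so the bound $\|\Phi_j\|\le A$ propagates by induction. This proves Eq.~(\ref{limit}).

\section{Time Translations and Scattering}\label{nogo}
The free action is invariant under the step $n\rightarrow n+1$, but the interaction in Eq.~(\ref{action}) is not. The following argument, in the spirit of Coleman and Mandula,\cite{cm} shows that this cannot be repaired.

In the rest frame of $u$ the step multiplies the field by $e^{i\omega}$. Two steps multiply a Fock state with momenta $p_1,\ldots,p_h$ by
\begin{equation}\label{step}
F_u(p_1,\ldots,p_h)=\prod_{j=1}^h\frac{c+iu\cdot p_j}{c-iu\cdot p_j}\, .
\end{equation}
A Lorentz invariant $S$ matrix that commutes with the step in one frame commutes with $F_u$ for all $u$.

These functions determine the list of nonzero momenta up to order. Suppose that two lists give the same $F_u$. Then
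\[
\prod_j(c+iu\cdot p_j)\prod_j(c-iu\cdot p'_j)=\prod_j(c-iu\cdot p_j)\prod_j(c+iu\cdot p_j')
\]
holds on $H^3$, and hence on the whole complex quadric $u^2=1$.

Choose a real vector $b$ with $b\cdot p_1=c$ and $b^2<-1$. A generic such $b$ has $b\cdot p\ne\pm c$ for every momentum $p\neq p_1$ in the two lists. The plane orthogonal to $b$ and $p_1$ is spacelike, so it contains a vector $a$ with $a^2=1+b^2$. The point $u=a+ib$ lies on the quadric and has $u\cdot p_1=ic$. The left side vanishes there, and the right side can vanish only if some $p'_j$ equals $p_1$. We cancel this pair and repeat.

By continuity, the $F_u$ with $u$ in a countable dense set already separate the lists. They therefore generate the algebra of all bounded multiplication operators on Fock space, which is maximal abelian. {\em The $S$ matrix is thus a multiplication operator: it changes no momentum and creates no particle.\/} No analyticity of $S$ and no conservation of momentum were assumed.

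\subsection{Open problems}\label{open}
The interacting field has been constructed on the future timelike points, with free data on the first two hyperboloids. The past cone can be treated by time reversal, but no interaction has been placed on the spacelike points.

The kernel of $B_k$ has a physical width of order $\sqrt{s/M}$ at proper time $s$, and Eq.~(\ref{fluct}) corresponds to a momentum cutoff of order $\sqrt{M/s}$. The resolution therefore becomes coarser with distance from the origin.

{\em The limit $M\rightarrow\infty$ has been proved only for the classical equation.\/} The quantum limit will require renormalization. Neither that limit nor the behavior for $k\rightarrow\infty$ is addressed here.

\appendix{The commutator on neighboring hyperboloids}
From Eq.~(\ref{laplace}) and $i[\varphi(x),\varphi(x')]=D(x-x')$ we have
\[
G_{k+1,k}=\frac{M^{2k+1}}{k!\,(k-1)!}\int_0^\infty\!\!\int_0^\infty ds\,ds'\,s^ks'^{k-1}e^{-c(s+s')}D(su-s'u')\, .
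\]
We take $u\ne u'$, so that the plane of integration meets the light cone transversally. The case $u=u'$ follows by continuity.

Put $\xi=s+s'$, $\zeta=s-s'$ and $z=(su-s'u')^2$. Then $z=y\zeta^2-(y-1)\xi^2$ and $ss'=(\xi^2-z)/(4y)$. On the support of $D$, the sign of the time component is that of $\zeta$. Therefore only the odd part, $\zeta/2$, of the extra factor $s$ contributes. With $ds\,ds'=\frac12d\xi\,d\zeta$ and $\zeta\,d\zeta=dz/(2y)$ we obtain
\[
G_{k+1,k}=\frac{M^{2k+1}}{k!\,(k-1)!\,(4y)^k}\,I\, ,\qquad I=\int_0^\infty d\xi\,e^{-c\xi}\int_{-\infty}^{\xi^2}dz\,(\xi^2-z)^{k-1}d(z)\, .
\]
Expanding the Bessel function in Eq.~(\ref{PJ}), the inner integral is
\[
\frac{(k-1)!}{2\pi}\sum_{h\ge0}\frac{(-\mu^2/4)^h\,\xi^{2(k+h-1)}}{h!\,\Gamma(k+h)}\, ,
\]
where the term $h=0$ comes from the $\delta$ function. For $c>\mu$ we may integrate term by term. The duplication formula and the binomial series give
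\begin{eqnarray*}
I&=&\frac{4^{k-1}(k-1)!}{2\pi^{3/2}}\sum_{h\ge0}\frac{(-\mu^2)^h\,\Gamma(k+h-\frac12)}{h!\,c^{2k+2h-1}}\\
&=&\frac{4^{k-1}(k-1)!\,\Gamma(k-\frac12)}{2\pi^{3/2}\,(c^2+\mu^2)^{k-1/2}}\, .
\end{eqnarray*}
Both $I$ and the last expression are analytic in $c$ for $c>0$, so the restriction $c>\mu$ can be dropped. The AdS condition $c^2+\mu^2=M^2$ now removes all dependence on the mass, and
\[
G_{k+1,k}=\frac{M^2\,\Gamma(k-\frac12)}{8\pi^{3/2}\,k!}\,y^{-k}\, .
\]
This is Eq.~(\ref{G}).

\appendix{The unitary steps}
Fix $k$ and write $\varphi_k(u)=a(f_u)+a^\dag(f_u)$. Since $G_{kk}=0$, the inner products of the one particle vectors $f_u$ are real. These vectors therefore lie in a real form of the one particle space.

In the corresponding Gaussian representation\cite{janson} the Fock space is an $L^2$ space, and the $\varphi_k(u)$ act as multiplication by real Gaussian variables. The annihilation operator is the gradient $\nabla$, and
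\[
\|\nabla^m\psi\|^2=\langle\psi|N(N-1)\cdots(N-m+1)|\psi\rangle\, .
\]
In this representation $H_k$ is multiplication by a real function, so $U_k$ is unitary. The derivatives of $H_k$ are
\[
\nabla^mH_k=w_k\int g(u)\,V^{(m)}(\varphi_k(u))\,f_u^{\otimes m}\,du\, .
\]

Let $\psi$ be a polynomial in finitely many of the Gaussian variables. By the chain rule, $\nabla^m(U_k\psi)$ is $U_k$ times a finite sum of products of derivatives of $H_k$ with one derivative of $\psi$, of order at most $m$. Since $g$ has compact support, Eq.~(\ref{Nest}) bounds each term by $C\|(N+1)^{m'}\psi\|$, for some $m'$ depending only on $m$ and the degree of $V$.

Such polynomials are dense in $\cal D$ and $\nabla^m$ is closed, so the bound extends to all of $\cal D$. Thus $U_k$ maps $\cal D$ continuously into itself. The same argument applies to $U_k^\dag$.

For $m=1$ the chain rule reads $U_k^\dag a(f)U_k=a(f)+i[H_k,a(f)]$ on $\cal D$, for any one particle vector $f$. Adding the adjoint relation gives
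\[
U_k^\dag\varphi_j(u)U_k=\varphi_j(u)+i[H_k,\varphi_j(u)]\, .
\]
Since $i[\varphi_k(u'),\varphi_j(u)]=-G_{jk}(u,u')$, this is Eq.~(\ref{conj}).

\end{document}
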